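\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cyc}{\sum_{\rm cyc}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf WHEN THE $\theta^2$-TERM OF THE CJD ACTION}
\centerline{\bf IS A COSMOLOGICAL CONSTANT}

\begin{quote}\footnotesize
The action of Capovilla, Jacobson and Dell, with a $\theta$-term and a term quadratic in $\theta$, has been read as Einstein gravity with $\lambda\propto\theta^2$. This reading is tested here on closed Euclidean space-times, where every real solution carries a sign. It is shown that the only positive solutions are the Einstein spaces $S^4$ and $\mathbb{CP}^2$, with $\lambda=3/(4|\theta|)$. The same rigidity holds in every neighbour of Einstein's theory under an explicit curvature inequality. For the negative sign, closed solutions are constructed which are not even conformally Einstein.

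PACS numbers : 04.20.Cv, 04.20.Fy, 04.50.Kd

Key words : $\theta$-term, Cosmological constant, Definite connection, Gravitational instanton
\end{quote}

The metric is not the only possible variable for Einstein's theory. In Ashtekar's hamiltonian description \cite{Ash} its place is taken by an SO(3) connection and a conjugate field, and Samuel, Jacobson and Smolin \cite{SJS} found the underlying covariant action. Capovilla, Jacobson and Dell (CJD) \cite{CJD} then obtained an action containing only the connection and one multiplier. It belongs to an infinite family, the ``neighbours'' of Einstein's theory \cite{Ben}.

Bengtsson and Peld\'an \cite{BP} have shown that a canonical shift of the momentum adds a topological $\theta$-term to the CJD action (see also \cite{Kr17}). Mahato \cite{Mah} proposed to realise the shift on the gauge fields. He obtained a further term quadratic in $\theta$, and identified it as a cosmological constant $\lambda=-3\theta^2/32$ by comparing Lagrangians. The resulting theory is in fact one of the polynomial neighbours studied by Krasnov and Mitsou \cite{KM}, who found that their evolution does not keep a Lorentzian metric real. We therefore work in Euclidean signature, and ask whether the closed solutions are Einstein spaces.

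For Einstein's own action much is known about such solutions. Fine, Krasnov and Panov \cite{FKP}, using a theorem of Gursky \cite{Gur}, showed that positivity of the self-dual curvature leaves only $S^4$ and $\mathbb{CP}^2$. In the negative case Fine, Krasnov and Singer \cite{FKS} proved local rigidity. Fine and Premoselli \cite{FPr}, followed by Hamenst\"adt and J\"ackel \cite{HJ}, built new Einstein metrics on the manifolds of Gromov and Thurston \cite{GT}. We know of no such classification or gluing construction for a non-Einstein action. Both are given here.

The action of \cite{Mah} is
\begin{equation}\label{act}
S=\frac18\int\Big\{\eta\Big(\tr\Omega^2-\frac12(\tr\Omega)^2\Big)-\theta\,\tr\Omega-\frac{3\theta^2}{2\eta}\Big\},
\qquad \Omega_{ij}\,d^4x=4F^i\wedge F^j .
\end{equation}
Here $F^i=dA^i+\frac12\epsilon_{ijk}A^j\wedge A^k$ is the curvature of a real SO(3) connection on a connected four-manifold $N$, and $\theta\ne0$ is real. Variation of $\eta$ gives
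\[
(\tr\Omega)^2-2\,\tr\Omega^2=3\theta^2/\eta^2>0 .
\]
In terms of eigenvalues the left side is $4\Omega_1\Omega_2-(\Omega_1+\Omega_2-\Omega_3)^2$, for any labelling. So the eigenvalues are nonzero and have one sign. Every real solution is thus a \emph{definite connection} \cite{FP}, and we orient $N$ so that $\Omega>0$.

The $F^i$ of a definite connection span the self-dual forms of a unique conformal class \cite{Urb}. Choose a metric $g$ in this class, with volume form $\nu$, and put $F^i\wedge F^j=2X_{ij}\nu$. At any point there are frames in which $X={\rm diag}(f_i^2)$, $f_i>0$, and
\begin{equation}\label{frame}
F^i=-\sigma f_i\Sigma^i,\qquad \Sigma^1=E^0\wedge E^1+E^2\wedge E^3\quad\mbox{and cyclically},
\end{equation}
with $E^0,\dots,E^3$ orthonormal. The constant $\sigma=\pm1$ makes the connection \emph{positive} or \emph{negative}. If $X\propto1$, then $A$ is the self-dual spin connection of an Einstein metric with vanishing self-dual Weyl tensor and scalar curvature of sign $\sigma$ \cite{CJD90}. We define $J_i$ on one-forms by $u\wedge v\wedge\Sigma^i=\langle J_iu,v\rangle\nu$. These obey $J_i^2=-1$ and $J_1J_2=J_3$, cyclically.

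By Heron's formula, the $\eta$-equation says that the $f_i$ are the sides of a nondegenerate triangle. Let $\Delta$ be its area and $\alpha_i$ its angles. Eliminating $\eta$ we get
\begin{equation}\label{heron}
S=\int\big(\mp4\sqrt3\,|\theta|\,\Delta-\theta\,\tr X\big)\nu .
\end{equation}
Since $\partial\Delta/\partial(f_i^2)=\frac14\cot\alpha_i$, the remaining field equation is
\begin{equation}\label{eom}
D\psi_{ij}\wedge F^j=0,\qquad \psi={\rm diag}(\sqrt3\cot\alpha_i).
\end{equation}
Equivalently, $\psi$ is fixed by $X=c\,(\tr\psi-\psi)$ with $c>0$ and $e_2(\psi)=3$, where $e_2$ is the second elementary symmetric function of the eigenvalues. The last relation is the Hamiltonian constraint. Its new term is the determinant of the magnetic field, whereas a cosmological term is the determinant of the electric field. A general neighbour has the equations \cite{Ben,KM}
\begin{equation}\label{nb}
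DM_{ij}\wedge F^j=0,\qquad X\propto\partial H/\partial M,\qquad H(M)=0,
\end{equation}
for a symmetric matrix $M$ and an invariant function $H$.

The action (\ref{heron}) does define a cosmological constant, by the comparison of quadratic actions used in \cite{Kr11}. In units $8\pi G=1$, Einstein's theory has the action $\lambda^{-1}\int(\tr\sqrt X)^2\nu$ \cite{Kr11}. For $X=1+\delta$ with $\tr\delta=0$ we have, to second order,
\[
(\tr\sqrt X)^2=3\,\tr X-\tfrac34\tr\delta^2,\qquad 4\sqrt3\,\Delta=\tr X-\tr\delta^2 .
\]
As $\int\tr X\,\nu$ is topological, the two actions match, on the appropriate branch of $\eta$, when
\begin{equation}\label{lam}
|\lambda|=\frac{3}{4|\theta|}.
\end{equation}
This fixes the scale of the metric for solutions with $X\propto1$. The following two statements decide whether there are other closed solutions.

\medskip\noindent
{\bf (I)} \emph{Let $A$ be a positive connection on a closed manifold, and let $M$ be symmetric with $DM_{ij}\wedge F^j=0$. Take $K=1$, or $K=M+t$ with a constant $t$ making $K$ positive definite. Suppose that the eigenvalues $y_i$ of $KXK$, with sum $s$, everywhere satisfy}
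\begin{equation}\label{cone}
s^3<4s\,e_2(y)+16\,y_1y_2y_3 .
\end{equation}
\emph{Then $M$ is a constant multiple of the identity. Consequently such a solution of any neighbour is the standard connection of $S^4$ or $\mathbb{CP}^2$. For the action (\ref{act}) the hypothesis (\ref{cone}) always holds.}

\medskip\noindent
{\bf (II)} \emph{There are closed four-manifolds with a negative connection which solves the equations of (\ref{act}) and whose conformal class contains no Einstein metric.}

\medskip
We first prove (I). Applying $D$ to the equation for $M$ gives $[M,X]=0$. Put $B=KF$, and let $T=M$ in the first case and $T=K^{-1}$ in the second. In both cases $DB=0$ and $DT_{ij}\wedge B^j=0$. Consider the globally defined three-form
\[
\Theta=\epsilon_{ijk}B^i\wedge(T\,DT)_{jk}.
\]
At a given point choose a frame (\ref{frame}) with $T={\rm diag}(t_i)$ and $B^i=-\sigma b_i\Sigma^i$, so that $y_i=b_i^2$. Write $b=b_1b_2b_3$, $u_1=(DT)_{11}$, $v_1=(DT)_{23}$, and cyclically. Since $D^2T$ is the commutator of $T$ with the matrix $-\epsilon_{jkl}F^l$,
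\begin{equation}\label{dT}
d\Theta=\cyc\Big\{(t_2-t_3)^2B^1\wedge F^1+2B^1\wedge\big[(u_2-u_3)\wedge v_1-v_2\wedge v_3\big]\Big\}.
\end{equation}
The equation for $T$ reads $b_1J_1u_1+b_2J_2v_3+b_3J_3v_2=0$, and cyclically. With $\zeta_i=b_iJ_iv_i$ it becomes
\begin{equation}\label{u}
b\,u_1=y_2\zeta_3-y_3\zeta_2 .
\end{equation}
We also have
\[
B^1\wedge(u_2-u_3)\wedge v_1=\sigma\langle u_2-u_3,\zeta_1\rangle\nu,\qquad
-B^1\wedge v_2\wedge v_3=\frac{\sigma y_1}{b}\langle\zeta_2,\zeta_3\rangle\nu .
\]
Inserting these in (\ref{dT}) and integrating gives
\begin{eqnarray}
0&=&\int\Big\{\cyc b_1f_1(t_2-t_3)^2+\frac{\sigma}{b}\,{\cal P}\Big\}\nu,\label{boch}\\
{\cal P}&=&\cyc\Big\{(y_2+y_3)|\zeta_1|^2-(y_2+y_3-y_1)\langle\zeta_2,\zeta_3\rangle\Big\}.\nonumber
\end{eqnarray}
No derivative of $X$ appears, which is why the argument does not depend on the Lagrangian.

The $3\times3$ matrix of ${\cal P}$ has positive diagonal entries. If $y_1$ is the largest eigenvalue, then $|y_2+y_3-y_1|\le y_1$, so its $(2,3)$ principal minor is positive. Its determinant is $\frac14(4s\,e_2+16y_1y_2y_3-s^3)$. Hence ${\cal P}$ is positive definite exactly when (\ref{cone}) holds. For $\sigma=1$, equation (\ref{boch}) then forces $t_1=t_2=t_3$ and $\zeta_i=0$, and (\ref{u}) gives $DT=0$. So $M$ is a constant multiple of the identity.

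In (\ref{nb}) the invariance of $H$ now gives $X\propto1$. A closed oriented half-conformally-flat Einstein manifold of positive scalar curvature is the round $S^4$ or the Fubini--Study $\mathbb{CP}^2$ \cite{Hit}. Finally, for the action (\ref{act}) take $M=\psi$ and $K=1$. Then $4e_2(y)-s^2=16\Delta^2>0$, which implies (\ref{cone}). This proves (I).

We note that (I) contains the Einstein case of \cite{FKP}, where $K=M$ gives $y_1=y_2=y_3$. Also ${\cal P}$ is linear in $y$, and it is non-negative at $(1,1,1)$, $(6,1,1)$ and $(6,6,1)$, strictly so at the first. By convexity, (\ref{cone}) holds whenever $y_{\max}<6y_{\min}$.

We now turn to (II). The plan is that of \cite{FPr}: a conical singularity of a hyperbolic space is replaced by an exact solution, and the remaining error is corrected. As in \cite{HJ}, the singular surface is kept fixed while its collar grows. Since the equations are not Einstein's, both the exact solution and the estimate for the correction have to be found afresh.

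For the exact solution, let $h=(e^2)^2+(e^3)^2$ be the metric of the hyperbolic plane, with $de^2=\omega\wedge e^3$, $de^3=-\omega\wedge e^2$ and $d\omega=e^2\wedge e^3$. Take
\begin{equation}\label{ans}
A^1=\omega+w(\rho)\,d\tau,\qquad A^2=\sinh\rho\;e^2,\qquad A^3=\sinh\rho\;e^3 .
\end{equation}
With $z=\cosh^2\rho$ the curvature is
\begin{eqnarray*}
F^1&=&dw\wedge d\tau+z\,e^2\wedge e^3,\\
F^2&=&\cosh\rho\,d\rho\wedge e^2+w\sinh\rho\;e^3\wedge d\tau,\\
F^3&=&\cosh\rho\,d\rho\wedge e^3+w\sinh\rho\;d\tau\wedge e^2 .
\end{eqnarray*}
If $w$ and $w'$ are positive, this is a negative connection with $f_2=f_3$ and $f_1^2/f_2^2=2\,d\log w/d\log z$. The choice $w=\cosh\rho$ gives the self-dual spin connection of the hyperbolic metric
\begin{equation}\label{hyp}
d\rho^2+\sinh^2\rho\,d\tau^2+\cosh^2\rho\;h .
\end{equation}
For $\psi={\rm diag}(m_1,m,m)$ the equations (\ref{eom}) become
\[
z\,dm_1=(m-m_1)\,dz,\qquad w\,dm=(m_1-m)\,dw,
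\]
\[
2m_1m+m^2=3,\qquad f_1^2/f_2^2=2m/(m_1+m).
\]
They are solved, for any constant $\gamma>0$, by
\begin{equation}\label{model}
z^2=w^4+\gamma w,\qquad m=z/w^2,\qquad m_1=(3-m^2)/2m .
\end{equation}
Indeed $m^2=1+\gamma/w^3$ gives the second equation. The product $(m_1-m)zw=-3\gamma/2$ is constant, which gives the first. The fourth follows from $z=mw^2$.

We let $\tau$ have period $3\pi$ and choose $\gamma=65/54$. Then $w$ is a smooth function of $\rho^2$ with $w(0)=2/3$, and $\phi=2\tau/3$ has period $2\pi$. A gauge rotation by $\phi$ about the first axis turns $A^1$ into $\omega+\frac32(w-\frac23)d\phi$, and multiplies $A^2+iA^3$ by $e^{i\phi}$. So the connection is smooth and definite across $\rho=0$, with $(\rho,\phi)$ as polar coordinates. We call it the model. It has two properties which we shall need. First, $1<m\le9/4$, so that
\begin{equation}\label{angle}
1<\frac{f_1^2}{f_2^2}=\frac{4m^2}{m^2+3}\le\frac{108}{43}<3 .
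\end{equation}
All its angles $\alpha_i$ therefore stay below $2\pi/3$ by a fixed amount. Second, $w=\cosh\rho\,(1+O(e^{-3\rho}))$. The model thus differs from the hyperbolic connection by $O(e^{-3\rho})$, together with all derivatives.

The model is not conformally Einstein. From the $F^i$ we read off that its conformal class contains
\[
\frac{dr^2}{U}+U\,d\tau^2+h,\qquad dr=\frac{dw}{z},\qquad U=\frac{4w(z-1)}{4w^3+\gamma}.
\]
This product of surfaces is K\"ahler, with scalar curvature $-U_{rr}-2$. A conformally Einstein metric has vanishing Bach tensor. For a Bach-flat K\"ahler surface, the complex structure applied to the gradient of the scalar curvature is a Killing field \cite{Der}. Here this requires $U_{rrrr}=0$. But $dr$ is the holomorphic differential of the elliptic curve $z^2=w^4+\gamma w$, and $U$ is a nonconstant rational function on that curve. So $U$ is an elliptic function of $r$ and cannot be a polynomial. Hence the Bach tensor is nonzero at some radius $\rho_*$.

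Next we need closed manifolds with cone angle $3\pi$. We use the convex hull device of \cite{ALR}. Hyperbolic four-space is tiled by compact right-angled 120-cells. The hyperplanes containing their facets will be called walls, and two walls which meet are orthogonal. Fix a cell and a pentagonal face $\Pi$ of it. Seven facets of the cell meet $\Pi$. Two of them, numbered 1 and 2, contain $\Pi$, and five meet it along its edges.

Given $R$, take a ball centred inside the cell which contains the $(R+1)$-neighbourhood of $\Pi$. Let $P$ be the intersection of the seven half-spaces containing the cell with all wall-bounded half-spaces containing the ball. A ray from the centre crosses infinitely many walls, and only finitely many walls meet the ball. The convex set $P$ therefore contains no ray and is compact. It is a right-angled polytope, made of cells, with $\Pi$ as a face. Its facets other than the seven are at distance greater than $R$ from $\Pi$.

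Let $W$ be the Coxeter group with one involution $s_a$ for each facet of $P$. The relations are $(s_1s_2)^3=1$, and $(s_as_b)^2=1$ for every other adjacent pair. The subgroup belonging to each vertex is finite. Hence copies of $P$ indexed by $W$ glue to a manifold on which $W$ acts properly \cite{Dav}. By Selberg's lemma the even subgroup $W^+$ has a torsion-free normal subgroup $\Gamma$ of finite index. The quotient by $\Gamma$ is a closed oriented manifold $N$, acted on by the finite group $W^+/\Gamma$. Six copies of $P$ meet at each image of $\Pi$, and four at every other two-face. So $N$ is hyperbolic except along the surfaces formed by the images of $\Pi$. These have disjoint tubes $\rho\le R$ with the metric (\ref{hyp}), where $\tau$ has period $3\pi$.

Define a connection $A_R$ on $N$ as follows. Outside the tubes it is the hyperbolic self-dual spin connection. For $\rho\le R-1$ it is the model. In the shell between, it is (\ref{ans}) with $w$ interpolated by a fixed cut-off. It is invariant under $W^+/\Gamma$, because its difference $(w-\cosh\rho)\,d\tau\otimes\Sigma^1$ from the hyperbolic connection is preserved by the orientation-preserving isometries of a tube.

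From now on all fields are invariant, and integrals over $N$ are divided by the order of $W^+/\Gamma$. They are thus integrals over two copies of $P$. We normalise the metric of $A_R$ by $\tr X=3$. In the universal cover every unit ball is uniformly close to a ball of hyperbolic space or of the model, and meets a bounded number of cells. The Sobolev and elliptic estimates for invariant fields therefore have constants independent of $R$. So do all constants $c,C,\kappa>0$ below.

We are free to choose the coefficient of the topological term, and we work with the Lagrangian $\ell=\tr X+4\sqrt3\,\Delta$. Its field equation is $DB=0$, where now $M=1+\psi$ and $B=MF$. Writing the sides of the triangle as $f_i=\varrho\sin\alpha_i$, we have $B^i=b_i\Sigma^i$ with
\begin{equation}\label{dual}
b_i=M_if_i=2\varrho\,\sin(2\pi/3-\alpha_i).
\end{equation}
When all $\alpha_i<2\pi/3$, the numbers $2\pi/3-\alpha_i$ are again the angles of a triangle. So $M_i>0$, and the $b_i$ obey the strict triangle inequalities. By (\ref{angle}) this holds uniformly for $A_R$. The error $DB$ of $A_R$ is $O(e^{-3R})$ with all derivatives, and is supported in shells of normalised volume $O(e^{3R})$. Hence
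\begin{equation}\label{err}
\|DB\|_{H^6}\le Ce^{-3R/2}.
\end{equation}

To correct the error we estimate the second variation at $A_R$, adapting the method of \cite{FKS}. For a perturbation $a$ write $Da^i=p_{ij}\Sigma^j+q^i$ with $q^i$ anti-self-dual, and define the symmetric form
\[
\beta(a,a')\,\nu=\epsilon_{ijk}B^i\wedge a^j\wedge a'^k .
\]
The second order term of $\ell$ is
\begin{equation}\label{Q}
Q(a)=Q_+(p)-\tfrac12\sum_iM_i|q^i|^2+\tfrac12\beta(a,a),
\end{equation}
where $Q_+(p)$ is the second order term of $\ell$ at $X=(f+p)(f+p)^T$, with $f={\rm diag}(f_i)$.

Let ${\cal V}$ be the rank eight bundle defined by $B^i\wedge a^i=0$. If $a^i=b_iJ_i\zeta_i$, then $\beta(a,a)=2b\cyc\langle\zeta_2,\zeta_3\rangle$, and ${\cal V}$ is given by $\sum b_i^2\zeta_i=0$. Eliminating $\zeta_1$ we find on ${\cal V}$
\[
\beta(a,a)=-\frac{2b}{b_1^2}\Big\{b_2^2|\zeta_2|^2+(b_2^2+b_3^2-b_1^2)\langle\zeta_2,\zeta_3\rangle+b_3^2|\zeta_3|^2\Big\}.
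\]
This is negative definite by the triangle inequalities. An infinitesimal diffeomorphism $a=i_\xi F$ has $\zeta_i=\xi/M_i$, and there $\beta$ is positive definite. In particular these four directions form a complement to ${\cal V}$.

Now put $(Ga)^i\nu=\epsilon_{ijk}B^j\wedge Da^k$. We claim that $Q_+$ is negative definite on the matrices $p$ for which $Ga=0$ and $B^i\wedge Da^i=0$, that is,
\begin{equation}\label{sub}
b_jp_{ij}=b_ip_{ji},\qquad \sum_ib_ip_{ii}=0 .
\end{equation}
By invariance under sign changes of the axes, the diagonal of $p$ and its three off-diagonal pairs decouple. For the pair $p_{12}=b_1x$, $p_{21}=b_2x$, we use $16\Delta^2=(\tr X)^2-2\,\tr X^2$ and $(M_1-M_2)/(f_1^2-f_2^2)=-\sqrt3/(2\Delta)$. The contribution is
\begin{eqnarray*}
&&M_1p_{12}^2+M_2p_{21}^2-\frac{\sqrt3}{2\Delta}(f_2p_{12}+f_1p_{21})^2\\
&&\qquad=(b_1f_1+b_2f_2)\,\frac{b_1^2-b_2^2}{f_1^2-f_2^2}\,x^2=-2M_3(b_1f_1+b_2f_2)\,x^2 .
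\end{eqnarray*}
The last step follows from (\ref{dual}), and the case $f_1=f_2$ follows by continuity.

On diagonal $p$, the form $Q_+$ is half the Hessian of $\ell(f_1,f_2,f_3)$, whose gradient is $2b_i$. By (\ref{dual}) the map $f\mapsto(b_i)$ is a diffeomorphism on the connected region where all $\alpha_i<2\pi/3$. So the Hessian is nondegenerate there and has constant signature. At the equilateral triangle $Q_+=-2\sum p_{ii}^2$ on traceless $p$, and the signature is $(+,-,-)$. As $\ell>0$ is homogeneous of degree two, the Hessian is positive along $f$, and the orthogonal complement of $f$ is the plane $\sum b_ip_{ii}=0$. The Hessian is thus negative on this plane, and the claim is proved.

The triangles which occur form a compact set. Hence there are $c,\kappa$ such that, pointwise for sections $a$ of ${\cal V}$,
\begin{equation}\label{pt}
Q(a)-\kappa|Ga|^2\le-c\,(|Da|^2+|a|^2)+\kappa\,|B^i\wedge Da^i|^2 .
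\end{equation}
Differentiating $B^i\wedge a^i=0$ gives $B^i\wedge Da^i=-DB^i\wedge a^i$. So for large $R$ the last term can be absorbed. Moreover $k\wedge a\ne0$ for every real covector $k\ne0$ and every nonzero $a\in{\cal V}$. For otherwise $a^i=\varepsilon^ik$ with $k\wedge\varepsilon^iB^i=0$, which is impossible for a nonzero self-dual form.

Let $L$ be the self-adjoint operator on ${\cal V}$ whose quadratic form is $\int(Q-\kappa|Ga|^2)\nu$. We have shown that $-L$ is uniformly strongly elliptic and that $-L\ge c$. Therefore $L$ is invertible, and
\begin{equation}\label{inv}
\|a\|_{H^8}\le C\|La\|_{H^6}.
\end{equation}

Consider now the gauge-fixed functional on sections of ${\cal V}$,
\begin{equation}\label{gf}
\int\big\{\ell(A_R+a)-\kappa|Ga|^2\big\}\nu ,
\end{equation}
where ${\cal V}$, $G$ and $\nu$ are those of $A_R$. Its Euler--Lagrange equation has the form ${\cal E}_R+2La+{\cal N}(a)=0$, with ${\cal E}_R$ a projection of $DB$. The remainder ${\cal N}$ is a smooth expression in $a$ and its first two derivatives, vanishing to second order. Since $H^6$ is an algebra, for small $a,a'$
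\[
\|{\cal N}(a)-{\cal N}(a')\|_{H^6}\le C(\|a\|_{H^8}+\|a'\|_{H^8})\,\|a-a'\|_{H^8}.
\]
By (\ref{err}), (\ref{inv}) and the contraction principle, there is for large $R$ a solution with
\begin{equation}\label{small}
\|a\|_{C^5}\le C\|a\|_{H^8}\le Ce^{-3R/2}.
\end{equation}
It is smooth by elliptic regularity. Put $A=A_R+a$.

It remains to show that $\chi=Ga$ vanishes. By (\ref{small}) the directions $n=i_\xi F_A$ are still complementary to ${\cal V}$, with $\beta$ uniformly positive on them. So we can write $D_A\chi=v+n$, with $v$ a section of ${\cal V}$. This $v$ is a gauge rotation combined with a diffeomorphism, under which $\int\ell\,\nu$ is stationary at $A$. As (\ref{gf}) is also stationary along $v$, we get $\int\langle\chi,Gv\rangle\nu=0$.

Let $\simeq$ denote equality up to $o(1)\|\chi\|^2_{H^1}$ as $R\to\infty$. This allows us to drop $DB$ and $D_A-D$. Integration by parts gives
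\[
0\simeq2\int\beta(D\chi,v)\,\nu\simeq\int\big\{\beta(v,v)-\beta(n,n)+\beta(D\chi,D\chi)\big\}\nu .
\]
A second integration by parts, with $D^2\chi^k=\epsilon_{klm}F^l\chi^m$, gives
\[
\int\beta(D\chi,D\chi)\,\nu\simeq-2\int\cyc b_1f_1(\chi_2^2+\chi_3^2)\,\nu .
\]
The three terms have the same sign, and their sum is at most $-c\|\chi\|^2_{H^1}$. Hence $\chi=0$ for large $R$.

Thus $\int\ell\,\nu$ is stationary at $A$ along ${\cal V}$. It is also stationary along the complementary directions $i_\xi F_A$, by general covariance. So $A$ solves (\ref{eom}), and $\eta$ is recovered from the $\eta$-equation. By (\ref{small}), the metric of $A$ near $\rho=\rho_*$ converges in $C^4$ to that of the model. Its Bach tensor is therefore nonzero for large $R$, and its conformal class contains no Einstein metric. This proves (II).

We can now say in what sense a cosmological constant accompanies the $\theta$-term in (\ref{act}). On closed positive space-times it does so exactly. The only solutions are Euclidean de Sitter space and $\mathbb{CP}^2$, although the field equations are not Einstein's. The value of the constant is (\ref{lam}) rather than $-3\theta^2/32$, so a small $\lambda$ requires a large $\theta$. On closed negative space-times the identification fails, since the solutions of (II) are not Einstein spaces for any $\lambda$ or any conformal factor. We have not classified the negative solutions, and we do not know whether (\ref{cone}) can be dropped for a general neighbour.

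\end{document}
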